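\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\Box$\bigskip}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\dn}{{\downarrow}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\Large\bf Shortest paths in CAT(0) rectangular complexes:}
\medskip
\centerline{\Large\bf a short proof and a linear data structure}

\vspace{10mm}
\begin{footnotesize}
\noindent{\bf Abstract.} Chepoi and Maftuleac proved that the shortest path
between two points of a CAT(0) rectangular complex with $n$ vertices can be
computed in $O(d)$ time from a data structure of size $O(n^2)$, where $d$ is the
graph distance between vertices of the two cells containing the points. By
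separate algorithms they obtained size $O(n)$ and time $O(d\log\Delta)$ for
ramified rectilinear polygons of maximum degree $\Delta$, and size $O(n\log n)$
and time $O(d)$ for squaregraphs. We derive all three results from one short
algorithm. It makes $O(d)$ look-ups in a table with $O(n)$ entries, which gives
the neighbor of a vertex across a parallelism class of edges. The three cases
differ only in how this table is stored. With perfect hashing, the same
algorithm has size $O(n)$ and worst-case query time $O(d)$ on every CAT(0)
rectangular complex. This answers a question of Chepoi and Maftuleac.
\end{footnotesize}

\bigskip
\noindent{\it Keywords.} Shortest path query, CAT(0) rectangular complex, median
graph, chain partition.

\section{Introduction}

In a two-point shortest path query, a space has been preprocessed and one asks
for a shortest path between two of its points. The model case is a simple
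polygon, where this path is unique. Lee and Preparata \cite{LP} compute it in
linear time from a triangulation, and Guibas and Hershberger \cite{GH} answer
queries from a data structure of linear size. Shortest paths are also unique in
CAT(0) spaces. For CAT(0) cube complexes of any dimension, Ardila, Owen, and
Sullivant \cite{AOS} gave an iterative algorithm and Hayashi \cite{Ha} a
polynomial approximation algorithm. In dimension two, Chepoi and Maftuleac
\cite{CM} solved the exact two-point query problem for rectangular complexes,
with the bounds recalled in the abstract, and asked whether subquadratic space
suffices. Later, Lubiw, Maftuleac, and Owen \cite{LMO} studied single-source
queries, with quadratic preprocessing, and Chepoi, Labourel, and Ratel
\cite{CLR} gave distance and routing labels of $O(\log^3n)$ bits for the
underlying graphs.

In this paper we give a simpler proof of the theorem of \cite{CM}, and obtain
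linear space in all cases (Theorem~\ref{main}). We keep the plan of \cite{CM}:
find a graph interval containing the geodesic, unfold it in the plane, and solve
the planar problem. In \cite{CM}, the interval is proved convex by induction, it
is unfolded by means of embedding theorems for distributive lattices, and its
corners are recognized from vertex degrees. Its boundary is traced by three
different procedures, which rest on a distance matrix, on an embedding in a
product of two trees with common ancestor queries, and on a distance labeling of
plane graphs. We need none of these. We find one shortest path of the graph
(Lemma~\ref{path}) and split its edges into two chains in a single pass
(Lemma~\ref{chains}). Adding up lengths along the two chains maps the whole
complex to the plane, and this one map shows both that the geodesic stays in the
interval and that the interval unfolds (Proposition~\ref{fold}).

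Several ingredients are known. The order in Lemma~\ref{order} is the standard
description of a rooted median graph \cite{BC,AOS}, and coordinates given by a
chain partition go back to Dilworth \cite{Di}; see \cite{AOS,CM} for their use
on intervals. Our map composes these coordinates with the usual median retraction
onto the interval. Proposition~\ref{furthest} is from \cite{CM}, and so are the
two walks of Proposition~\ref{boundary} and the binary search, which are used
there for ramified rectilinear polygons. Orders of small width can be recognized
in linear time \cite{FRS}, and Lemma~\ref{chains} is an algorithm of this kind,
related to on-line chain partitioning \cite{Fe}. Our table for squaregraphs uses
an observation of \cite{BCCV} on the first edge of a class. We know no earlier
source for Lemma~\ref{path} or for the linear space bound in general complexes.
We reprove everything we need except the textbook facts (M1), (M2), (P), and (H)
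stated below.

Section 2 recalls these complexes and orders their classes of edges. Section 3
reduces the geodesic problem to the plane. Section 4 describes the data
structure and the algorithm.

\section{Preliminaries}

\subsection{CAT(0) rectangular complexes}

A {\it rectangular complex} $\K$ is a finite connected cell complex whose cells
are vertices, edges, and Euclidean rectangles, glued isometrically along faces.
The length of a path is measured cell by cell. We assume throughout that the
resulting metric is CAT(0), so that any two points $x,y$ are joined by a unique
shortest path $\gamma(x,y)$ \cite{BH}. The complex is a {\it ramified
rectilinear polygon} if the links of its vertices are bipartite. It is a {\it
squaregraph} if its rectangles are the inner faces of a plane graph with all
inner vertices of degree at least 4. The only special property that we use is
that an edge of a squaregraph lies in at most two rectangles.

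Let $G$ be the underlying graph of $\K$, with $n$ vertices, maximum degree
$\Delta$, and graph distance $d(u,v)$. The {\it interval} $I(p,q)$ consists of
the vertices on shortest $(p,q)$-paths of $G$, and $\K(I(p,q))$ is the union of
the cells having all their vertices in $I(p,q)$.

\medskip\noindent
{\bf Two-point queries:} The points $x,y$ are specified by local coordinates in
cells $R(x),R(y)$, and $\gamma(x,y)$ is to be computed.

\medskip\noindent
As in \cite{CM}, the answer is a planar unfolding of $\gamma(x,y)$, together
with the vertices of $\K$ at which the unfolded path bends. We use a RAM with
$O(\log n)$-bit words and exact arithmetic on coordinates. Sizes are counted in
words, and $O(d)$ means $O(d+1)$. The planar problem is solved by the same tool
as in \cite{CM}.

\begin{itemize}
\item[(P)] The shortest path between two points of a monotone simple polygon
with $m$ vertices bends only at vertices of the polygon, and can be computed in
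$O(m)$ time \cite{GJPT,LP}.
\end{itemize}

\subsection{Median graphs and the order of classes}

The {\it classes} of edges ($\Theta$-classes) are those of the equivalence
relation generated by ``being opposite sides of a rectangle''. All edges of a
class $h$ have the same length $\ell(h)$. We write $\oplus$ for symmetric
difference and use two standard facts.

\begin{itemize}
\item[(M1)] $G$ is a {\it median graph}: for any $u,v,w$ there is a unique
vertex in $I(u,v)\cap I(v,w)\cap I(w,u)$. It has no induced 3-cube, and each of
its 4-cycles bounds exactly one rectangle of $\K$ \cite{BCE,Ch,Ro}.
\item[(M2)] Deleting the edges of a class splits $G$ into two components. For a
base vertex $o$, let the {\it label} $S_o(v)$ be the set of classes separating
$v$ from $o$. Then $d(u,v)=|S_o(u)\oplus S_o(v)|$, and the labels of the ends of
an edge differ exactly in the class of this edge \cite{Mu}.
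\end{itemize}

Thus a vertex is determined by its label. A vertex $v$ has an edge of class $h$
if and only if $S_o(v)\oplus\{h\}$ is a label. This edge is then unique, and we
denote its other end by $v\cdot h$. Also, $w\in I(u,v)$ if and only if
$S_o(u)\cap S_o(v)\subseteq S_o(w)\subseteq S_o(u)\cup S_o(v)$. So, by (M1), the
{\it majority} of three labels, that is, the set of classes lying in at least
two of them, is a label.

Write $g\le_o h$ if every label containing $h$ contains $g$, and let
$\dn h=\{g:g\le_o h\}$. An {\it ideal} is a set $J$ of classes such that
$\dn h\subseteq J$ for all $h\in J$.

\begin{lemma}\label{order}
For every base vertex $o$, the relation $\le_o$ is a partial order, and:
\begin{itemize}
\item[(a)] every label is an ideal, and every ideal contained in a label is a
label;
\item[(b)] no label contains three pairwise incomparable classes;
\item[(c)] the two classes of a rectangle are incomparable.
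\end{itemize}
\end{lemma}

\begin{proof}
Reflexivity and transitivity are clear. An edge of class $h$ gives two labels
differing only in $h$, so no other class lies in exactly the same labels as $h$.
This is antisymmetry.

(a) Labels are ideals by definition. If $S,T$ are labels, then so is $S\cap T$,
the majority of $S$, $T$, and $S_o(o)=\emptyset$. Hence $\dn h$, which is the
intersection of the labels containing $h$, is a label. If $S,T$ are contained in
a label $U$, then $S\cup T$ is a label, being the majority of $S,T,U$. Finally,
an ideal $J\subseteq U$ is the union of the labels $\dn h$, $h\in J$.

(b) Three such classes would be the maximal elements of the ideal they generate.
Deleting any subset of them from this ideal leaves a label, by (a). These eight
labels would induce a 3-cube.

(c) The corners of a rectangle have four distinct labels $S$, $S\oplus\{g\}$,
$S\oplus\{h\}$, $S\oplus\{g,h\}$. One of them contains $g$ but not $h$, and
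another contains $h$ but not $g$.
\end{proof}

\section{Geodesics and graph-intervals}

Fix two vertices $p,q$, take $p$ as the base, and put $Q=S_p(q)$. A vertex lies
in $I(p,q)$ exactly when its label is contained in $Q$. By Lemma~\ref{order}(a),
the labels of the vertices of $I(p,q)$ are therefore the ideals contained in
$Q$.

Suppose that $Q$ is partitioned into two chains, possibly empty,
$$A:\ a_1<\dots<a_s\qquad\text{and}\qquad B:\ b_1<\dots<b_t.$$
Lemma~\ref{chains} will construct such a partition. Consider the rectangular
grid in the plane whose {\it node} $(i,j)$, for $0\le i\le s$ and $0\le j\le t$,
is the point $\big(\sum_{k\le i}\ell(a_k),\ \sum_{k\le j}\ell(b_k)\big)$. Call
this node {\it admissible} if $J(i,j)=\{a_1,\dots,a_i,b_1,\dots,b_j\}$ is an
ideal. Let $P$ be the union of the grid cells (nodes, segments, and rectangles)
all of whose corners are admissible. For {\it every} vertex $v$ of $\K$, set
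$$f(v)=\Big(\sum_{a\in A\cap S_p(v)}\ell(a),\ \sum_{b\in B\cap S_p(v)}\ell(b)\Big),$$
and extend $f$ affinely to the cells of $\K$. This is possible because $f$ maps
opposite sides of a rectangle to equal vectors.

\begin{proposition}\label{fold}
The map $f$ sends $\K$ into $P$ and does not increase the length of any path.
Its restriction to $\K(I(p,q))$ is an isomorphism onto $P$, isometric on each
cell. If $x,y\in\K(I(p,q))$, then the inverse of this restriction maps a
shortest $(f(x),f(y))$-path of $P$ onto $\gamma(x,y)$. In particular,
$\gamma(x,y)\subset\K(I(p,q))$.
\end{proposition}

\begin{proof}
For any vertex $v$, the set $S_p(v)\cap Q$ is an ideal. It meets each chain in
an initial segment, so it equals some $J(i,j)$, and $f(v)$ is the admissible
node $(i,j)$. Hence $f$ maps an edge with class in $A$ (in $B$) onto a
horizontal (vertical) grid segment of the same length, and contracts every other
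edge to a node. By Lemma~\ref{order}(c), the two classes of a rectangle do not
lie in the same chain. So $f$ maps each cell onto a cell of $P$, by an
orthogonal projection followed by an isometry. This proves the first assertion.

On $I(p,q)$, the map $f$ is a bijection onto the admissible nodes. Two of these
nodes are adjacent in the grid if and only if their ideals differ in one class,
that is, if and only if the two vertices are adjacent in $G$. Thus edges
correspond, and by (M1) so do rectangles. No edge of $\K(I(p,q))$ is contracted,
and the second assertion follows.

Consequently, every $(f(x),f(y))$-path of $P$ lifts to an $(x,y)$-path of
$\K(I(p,q))$ of the same length, while every $(x,y)$-path of $\K$ maps to a path
of $P$ that is no longer. The lift of a shortest path of $P$ is therefore
shortest in $\K$, so it is $\gamma(x,y)$.
\end{proof}

\begin{proposition}\label{furthest}
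If $p$ and $q$ maximize $d(p,q)$ among the vertices $p$ of a cell $R$ and $q$ of
a cell $R'$, then $R\cup R'\subset\K(I(p,q))$.
\end{proposition}

\begin{proof}
Let $h$ be the class of an edge of $R$. Then $p\cdot h$ is a vertex of $R$ with
label $\{h\}$, so $|Q\oplus\{h\}|=d(p\cdot h,q)\le d(p,q)=|Q|$. This forces
$h\in Q$. Hence the labels of all vertices of $R$ are contained in $Q$, and
$R\subset\K(I(p,q))$. For $R'$, exchange $p$ and $q$.
\end{proof}

\section{Two-point shortest path queries}

A {\it look-up} takes a vertex $v$ and a class $h$, and returns $v\cdot h$ or
reports that $v$ has no edge of class $h$. We first answer a query with
$O(d(p,q))$ {\it steps}, a step being a look-up or an elementary operation. At
the end of Subsection 4.2 we implement look-ups.

\subsection{The unfolding of $\K(I(p,q))$}

Given the chains $A$ and $B$, define two walks from $p$ to $q$. At the vertex
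with label $J(i,j)$, the {\it lower walk} takes the edge of class $a_{i+1}$ if
there is one, and otherwise the edge of class $b_{j+1}$. The {\it upper walk}
has the opposite preference.

\begin{proposition}\label{boundary}
Both walks are well defined, and $P$ is the closed region between their images.
These images are computed from $A$ and $B$ in $O(d(p,q))$ steps.
\end{proposition}

\begin{proof}
Let $\lambda_i$ be the number of elements of $B$ below $a_i$, and $\mu_i$ the
number of elements of $B$ not above $a_{i+1}$, with $\lambda_0=0$ and $\mu_s=t$.
Both sequences are nondecreasing, and $\lambda_{i+1}\le\mu_i$. The set $J(i,j)$
is an ideal if and only if it contains every element of $B$ below $a_i$ and none
above $a_{i+1}$, that is, if and only if $\lambda_i\le j\le\mu_i$.

Thus $P$ meets the $i$th vertical grid line between the rows $\lambda_i$ and
$\mu_i$, and it meets the open strip between the lines $i$ and $i+1$ between the
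rows $\lambda_{i+1}$ and $\mu_i$. A walk can move to an adjacent node exactly
when this node is admissible. So, on the line $i<s$, the lower walk climbs to
the row $\lambda_{i+1}$ and turns right, and the upper walk climbs to the row
$\mu_i$ and turns right. On the line $s$ both climb to $(s,t)$. Hence the walks
bound $P$ from below and from above. Each has $s+t=d(p,q)$ edges, and each edge
costs at most two look-ups.
\end{proof}

After $k$ moves both walks satisfy $i+j=k$, so one simultaneous scan finds their
common nodes. These nodes cut $P$ into a sequence of {\it pieces}. Each piece is
a grid segment or a simple polygon, monotone in the direction $(1,1)$.
Consecutive pieces share one node, and the pieces have $O(d(p,q))$ vertices in
total.

\subsection{The data structure $\D$ and the computation of the chains}

Fix a root $r$ once and for all. Number the classes by nondecreasing size of
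$\dn h$ in the order $\le_r$, so that $g<_rh$ implies that $g$ has a smaller
number than $h$. Let $M(v)$ be the set of maximal elements of $S_r(v)$. By
Lemma~\ref{order}(a), these are the classes of the edges leading from $v$
towards $r$. By Lemma~\ref{order}(b), $|M(v)|\le2$. Hence $G$ has at most $2n$
edges. There are at most $n$ rectangles, since each is determined by its corner
furthest from $r$.

The data structure $\D$ consists of the numbered classes with their lengths, the
class of each edge, the sets $M(v)$, and a table answering look-ups. Apart from
the table, it has size $O(n)$. This part is built in $O(n)$ time by one
traversal of the relation ``opposite sides'' and one breadth-first search from
$r$, because $|\dn h|$ is the least distance from $r$ to a vertex whose label
contains $h$.

\begin{lemma}\label{path}
A shortest path of $G$ between two vertices $u,v$ can be computed in $O(d(u,v))$
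steps.
\end{lemma}

\begin{proof}
Suppose that $u\ne v$. An ideal is determined by its maximal elements, so
$M(u)\ne M(v)$. Let $h$ be the class of largest number in $M(u)\oplus M(v)$, say
$h\in M(u)$. We claim that $h\notin S_r(v)$. Otherwise, as $h\notin M(v)$, we
have $h<_rg$ for some $g\in M(v)$. Since $g$ has a larger number than $h$, it
also lies in $M(u)$. This contradicts the maximality of $h$ in $S_r(u)$.

Thus $h\in S_r(u)\setminus S_r(v)$, and $d(u\cdot h,v)=d(u,v)-1$. Replace $u$ by
$u\cdot h$ and repeat. When the two vertices meet, their trails form a shortest
path. Each move inspects at most four classes and makes one look-up.
\end{proof}

We now return to the base $p$ and the order $\le_p$. This order is not stored,
but the comparisons that we need can be made by look-ups.

\begin{lemma}\label{chains}
Given a shortest path $p=v_0,v_1,\dots,v_d=q$ of $G$, one can partition $Q$ into
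two chains, listed in increasing order, in $O(d)$ steps.
\end{lemma}

\begin{proof}
Let $h_k$ be the class of $v_{k-1}v_k$. Each set $\{h_1,\dots,h_k\}=S_p(v_k)$ is
an ideal, so no class of this sequence is below an earlier one. We read the
sequence and keep the set $X=\{h_1,\dots,h_k\}$ read so far in three increasing
linked lists $A,B,C$, initially empty, such that:
\begin{itemize}
\item[(i)] $A\cup B=\{h_1,\dots,h_m\}$ for some $m\le k$, and every element of
$C$ is above all of $A\cup B$;
\item[(ii)] $A$ and $B$ are both empty, or they have incomparable last elements.
\end{itemize}
Compare $h=h_{k+1}$ with the last element of each nonempty list. If $h$ is above
all of $X$, append it to $C$. Suppose that it is not. By (ii) and
Lemma~\ref{order}(b), $h$ is above all of $A$ or above all of $B$. Exchange
names if necessary so that it is above all of $A$. Then $h$ is incomparable with
the last element of the concatenated chain $BC$. Replace $(A,B,C)$ by
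$(Ah,\,BC,\,\emptyset)$. In both cases (i) and (ii) are preserved. At the end,
return the chains $AC$ and $B$.

It remains to compare $h$ with the last element $c$ of a list. Let
$X_c=\{g\in X:g\not\ge_p c\}$, which is an ideal. Since $X\cup\{h\}$ is an
ideal, $X_c\cup\{h\}$ is an ideal if and only if $h$ is not above $c$. Thus
$c<_ph$ if and only if the vertex with label $X_c$ has no edge of class $h$. By
(i) and (ii), this vertex is $v_k\cdot c$ if $c$ is last in $C$, and
$v_m\cdot c$ if $c$ is last in $A$ or $B$. So a comparison costs two look-ups.
\end{proof}

The table has at most $4n$ entries $(v,h)\mapsto v\cdot h$, two for each edge.
Here are four ways to store it.

\medskip\noindent
{\it An array.} An array indexed by vertices and classes has size $O(n^2)$ and
look-up time $O(1)$.

\medskip\noindent
{\it Sorted lists.} Sort the edges at each vertex by class. This has size $O(n)$
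and, by binary search, look-up time $O(\log\Delta)$.

\medskip\noindent
{\it Squaregraphs.} Take labels with respect to $r$. With each class $h$, store
the edge $e_h$ between the labels $\dn h$ and $\dn h\setminus\{h\}$. With each
vertex $v$, store its edges towards $r$, and the other side at $v$ of each
rectangle containing one of them. In a squaregraph this makes at most $2+4$
edges per vertex.

Every edge $vw$ of class $h$ is either stored with $v$ or equal to $e_h$.
Indeed, suppose that it leads away from $r$, so that $h\in M(w)$. If
$M(w)=\{h\}$, then $S_r(w)=\dn h$ and $vw=e_h$. If $M(w)=\{g,h\}$, then deleting
the subsets of $\{g,h\}$ from $S_r(w)$ gives the corners of a rectangle. It
contains $vw$ and the edge from $v$ to $v\cdot g$, which leads towards $r$. So a
look-up inspects at most seven edges, and we get size $O(n)$ and time $O(1)$.

\medskip\noindent
{\it Perfect hashing.} Size $O(n)$ and time $O(1)$ are obtained for every $\K$
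from the following theorem of Fredman, Koml\'os, and Szemer\'edi \cite{FKS},
applied to the keys $(v,h)$.
\begin{itemize}
\item[(H)] A fixed set of $N$ keys of $O(1)$ words each, with one word of data
per key, can be stored in $O(N)$ words so that a search takes $O(1)$ time in the
worst case.
\end{itemize}

\subsection{The algorithm}

\begin{center}
\framebox{\parbox{0.94\textwidth}{
{\bf Algorithm} {\sc Geodesic by two chains}\\
{\small
{\bf Input:} the structure $\D$ and points $x\in R(x)$, $y\in R(y)$\\
{\bf Output:} the path $\gamma(x,y)$
\begin{enumerate}
\item Join each vertex of $R(x)$ to each vertex of $R(y)$ by a shortest path of
$G$ (Lemma~\ref{path}). Keep a longest of these paths, and call its ends $p,q$.
\item Split the classes of this path into two chains $A,B$ (Lemma~\ref{chains}).
\item Follow the lower and upper walks (Proposition~\ref{boundary}), recording
each vertex with its image, and cut $P$ into pieces.
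\item Compute $f(x)$ and $f(y)$, and a shortest path between them in $P$ by
applying (P) piece by piece.
\item Return this path and the vertices of $\K$ recorded at its bends.
\end{enumerate}}}}
\end{center}

\begin{theorem}\label{main}
Let $\K$ be a CAT(0) rectangular complex with $n$ vertices and maximum degree
$\Delta$. One can construct a data structure which, given $x,y\in\K$, finds
vertices $p$ of $R(x)$ and $q$ of $R(y)$ with $\gamma(x,y)\subset\K(I(p,q))$ and
computes $\gamma(x,y)$, within any one of the following bounds:
\begin{itemize}
\item[(a)] size $O(n^2)$ and query time $O(d(p,q))$;
\item[(b)] size $O(n)$ and query time $O(d(p,q)\log\Delta)$;
\item[(c)] size $O(n)$ and query time $O(d(p,q))$, if $\K$ is a squaregraph;
\item[(d)] size $O(n)$ and query time $O(d(p,q))$, using perfect hashing.
\end{itemize}
\end{theorem}

\begin{proof}
By Proposition~\ref{furthest}, the cells $R(x)$ and $R(y)$ lie in $\K(I(p,q))$.
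By Proposition~\ref{fold}, $\gamma(x,y)$ lies there too and is the lift of the
path sought in line 4.

Line 1 computes at most 16 paths, each with at most $d(p,q)$ edges. So lines
1--3 take $O(d(p,q))$ steps. If $p=q$, then $x=y$ and we are done. Otherwise,
$f$ maps $R(x)$ isometrically onto a cell at the node $(0,0)$, with the class
$a_1$ horizontal and the class $b_1$ vertical, whichever of them occur. It maps
$R(y)$ in the same way onto a cell at $(s,t)$, with classes among $a_s,b_t$.
Hence $f(x)$ and $f(y)$ are found from the local coordinates in constant time,
and they lie in the first and the last piece, respectively. A path between them
must visit the nodes shared by consecutive pieces. A shortest one is therefore a
concatenation of shortest paths in the pieces, and (P) finds it in total time
$O(d(p,q))$. All its bends lie on the two walks, so their preimages were
recorded in line 3.

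A query thus takes $O(d(p,q))$ steps, and the four ways of storing the table
give (a)--(d).
\end{proof}

Parts (a)--(c), which use no hashing, contain the main theorem of \cite{CM}.
Part (b) extends its bound for ramified rectilinear polygons to all CAT(0)
rectangular complexes, and part (c) lowers its size bound for squaregraphs from
$O(n\log n)$ to $O(n)$. Part (d) gives both improvements asked for in the first
open question of \cite{CM}: subquadratic size in general, and no logarithmic
factor for ramified rectilinear polygons.

\bigskip\noindent
{\bf Open question:} Can the length of $\gamma(x,y)$ alone be returned in
polylogarithmic time from a data structure of near-linear size, as it can in a
simple polygon \cite{GH}?

\end{document}
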